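\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\E{\mathbb E}\def\Pr{\mathbb P}\def\Var{\operatorname{Var}}
\def\e{\varepsilon}\def\k{\kappa}\def\La{\Lambda}\def\G{\Gamma}\def\U{\Upsilon}
\def\bd{\mathbf d}\def\Gd{G_{\mathbf d}}\def\Tc{T_{\mathrm{cov}}}
\def\cG{\mathcal G}\def\cM{\mathcal M}\def\cB{\mathcal B}\def\one{\mathbf 1}

\begin{document}
\title{Cover time of a random graph with a degree sequence:\\ Allowing all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic cover time of the configuration model conditioned to be connected, for every degree sequence in which both the number of vertices and the excess of edges over vertices tend to infinity. Cooper, Frieze and Lubetzky did this for minimum degree two under three further conditions on the degrees, and asked for an extension to vertices of degree one. We allow any number of such vertices and remove the three conditions. When the degrees have bounded second moment the result also holds for uniform connected simple graphs. As a corollary we obtain the cover time of the giant component of a supercritical random graph with given degrees.
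\end{abstract}

\section{Introduction}
A simple random walk on a finite connected graph $G$ eventually visits every vertex. The \emph{cover time} $\Tc(G)$ is the expected number of steps this takes from the worst starting point. Ding, Lee and Peres \cite{DLP} related it, up to a constant factor, to the maximum of the Gaussian free field on $G$. Ding \cite{Ding} and Zhai \cite{Zhai} made the relation asymptotically exact when hitting times are small compared with the cover time.

Cooper and Frieze found the asymptotic cover time of random regular graphs \cite{CFreg} and of the giant component of $G(n,c/n)$ \cite{CFgiant}. For regular graphs, Hartung and Klippel \cite{HK} have recently identified the fluctuations as well. Abdullah, Cooper and Frieze \cite{ACF} treated a class of degree sequences of minimum degree three. Cooper, Frieze and Lubetzky \cite{CFL} admitted degree two. Besides a diverging kernel, they require sub-polynomial maximum degree, a third moment bound, and a positive proportion of kernel vertices of the least kernel degree. They left open the case of linearly many vertices of degree one, and conjectured the cover time of the emerging giant of $G(n,p)$. Frieze, Pegden and Tkocz \cite{FPT} proved that conjecture, using the description of the emerging giant in terms of Poisson Galton--Watson trees. For general degree sequences there are bounds on the diameter and the mixing time \cite{AC,ARY}, but we know of no asymptotic formula for the cover time.

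Here we give such a formula. Let $\bd=(d_v)_{v\in[n]}$ be any sequence of positive integers with sum $2m$, and let $\nu_j=\#\{v:d_v=j\}$. The \emph{excess} is
\[X=m-n.\]
Let $\Gd$ be the multigraph given by a uniform pairing of the $2m$ half-edges, conditioned to be connected. The walk leaves each vertex by a uniform half-edge. The kernel of $\Gd$ has between $X$ and $3X$ edges. If $\nu_1=0$ and $X\to\infty$, then up to total variation $o(1)$ this is the model of \cite{CFL}, with the kernel drawn from the configuration model as in their proofs. The model also describes giant components, conditionally on their vertex sets.

\begin{definition}\label{def1}
For $0<\rho\le1$ put $q=1-\rho$, and let the $K_v$ be independent $\mathrm{Bin}(d_v,\rho)$ variables, each conditioned to be positive. Fix $\rho$ by the equation
\begin{equation}\label{rho}\sum_v\E(K_v-2)_+=2X.\end{equation}
(The left side increases from $0$ to $2X+\nu_1$.) Put
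\[p_j=\frac{1+q}{2\rho m}\sum_vj\,\Pr(K_v=j)\quad(j\ge2),\qquad \mu=p_2,\qquad\k=-\ln\mu,\qquad \bar F=\frac{2qm(1-\mu)}{1+q}.\]
If $\nu_1>0$, let
\[f(u)=\frac{1+q}{2qm}\sum_v\Pr(K_v=1)\bigl(1-(1-u)^{d_v-1}\bigr),\qquad 0\le u\le1.\]
A \emph{climb to level $u\in(0,1]$} is a sequence $y_1,\dots,y_h\ge0$ for which the numbers
\[u_1=e^{-y_1^2/2},\qquad u_{i+1}=e^{-y_{i+1}^2/2}f(u_i)\]
satisfy $u_h\ge u$. Let $\La(u)$ be the supremum of $y_1+\dots+y_h$ over all such climbs. Set $\La(u)=0$ if $u>1$ or $\nu_1=0$.
\end{definition}

The variable $K_v$ models the degree of $v$ in the 2-core, the value $1$ meaning that $v$ lies outside it. The number of edges leaving the 2-core is about $\bar F$, and $\La(u)$ is about the height gained by the free field in a proportion $u$ of the pendant subtrees.

\begin{definition}
A \emph{pattern} is a finite tree $T$ with root $o$ and integer labels $j(x)\ge\max\{2,\deg_Tx\}$. Join each $x$ to a ground vertex by $j(x)-\deg_Tx$ edges, and let $R(T)$ be the effective resistance from $o$ to the ground. Put $\chi_u(i)=\min\{1,iu\}$ for $0<u<1$, put $\chi_1\equiv1$, and let
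\[N(T,u)=\prod_{x\ne o}p_{j(x)}\cdot\sum_v\Pr(K_v=j(o))\,\chi_u(d_v-j(o)).\]
\end{definition}

Our main result follows. As usual, w.h.p.\ means with probability tending to one.

\begin{maintheorem}\label{th1}
Let $n\to\infty$ and $X\to\infty$. The following hold w.h.p.
\begin{enumerate}[(a)]
\item If $\nu_j\le X^{o(1)}$ for every fixed $j$, then
\[\Tc(\Gd)\sim2m\int_0^\infty\Bigl(1-\prod_v(1-e^{-d_vs})\Bigr)\,ds.\]
\item If $\nu_j\ge X^{\Omega(1)}$ for some fixed $j$, and $\mu\le X^{-\Omega(1)}$, then $\Tc(\Gd)\sim m\G^2$, where
\[\G=\max\Bigl\{\La(1/\bar F),\ \sup_{T,u:\,N(T,u)\ge1}\Bigl(\La(u)+\sqrt{2R(T)\ln N(T,u)}\Bigr)\Bigr\}.\]
\item If $\mu=X^{-o(1)}$, then $\Tc(\Gd)\sim m\G^2$, where
\[\G=\La(\rho)+\frac{\ln X_*}{\sqrt{2\k}},\qquad X_*=\operatorname{median}\{\sqrt X,\ \nu_1,\ X\}.\]
\end{enumerate}
If $\sum_vd_v^2=O(m)$, the same holds for a uniform connected simple graph with degrees $\bd$.
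\end{maintheorem}

Every sequence of degree sequences has a subsequence in one of the three cases, so nothing is left out. When $\nu_1=0$ we have $\rho=1$ and $\mu=\nu_2/m$. Case (c) then gives $m\ln^2X/(8\ln(m/\nu_2))$, which is Case (c) of \cite[Theorem 1]{CFL}. The two constants in the other cases of that theorem correspond, in our Case (b), to a regular tree and to a regular tree with one subdivided edge.

In most situations the term $\La(\rho)$ can be dropped.

\begin{maincoro}\label{cor2}
Let $X\to\infty$ and $\mu=X^{-o(1)}$. Suppose that $\nu_1\le X^{1+o(1)}$, or that $\sum_{d_v\ge3}d_v^2\le X^{o(1)}\sum_{d_v\ge3}d_v$. Then w.h.p.
\[\Tc(\Gd)\sim\frac{m\ln^2X_*}{2\ln(1/\mu)}.\]
\end{maincoro}

It cannot always be dropped. Take $X$ vertices of degree $D$, where $\ln D\sim\ln^2X$, and $(D-4)X$ leaves. Then $\rho=\Theta(1/D)$, $\k=\Theta(1)$ and $f(1)=O(\rho)$. Hence $\La(\rho)\sim\sqrt2\ln X$, and the two terms of Case (c) have the same order.

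\begin{maincoro}\label{cor3}
Let $\mathcal C_1$ be the largest component of a uniform simple graph with degrees $\bd$. Suppose that $\sum_v d_v^2=O(n)$ and $\nu_j/n\to a_j$ for all $j$, with $a_1>0$ and $\sum_jj(j-2)a_j>0$. Put $\varphi(x)=\sum_ja_jx^j$, and let $q_0\in(0,1)$ solve $\varphi'(q_0)=q_0\varphi'(1)$. Then w.h.p.
\[\Tc(\mathcal C_1)\sim\frac{(1-q_0^2)\varphi'(1)}{4\ln(\varphi'(1)/\varphi''(q_0))}\,n\ln^2n.\]
\end{maincoro}

\begin{maincoro}\label{cor4}
Let $X\to\infty$ with $X=o(n)$. Suppose that the squared degree of a uniform vertex is uniformly integrable, and that $\sigma^2=\frac1n\sum_v(d_v-1)(d_v-2)$ is bounded away from zero. Then w.h.p., both for $\Gd$ and for a uniform connected simple graph,
\[\Tc\sim\frac{n^{3/2}\ln^2X}{2\sigma\sqrt{3X}}.\]
\end{maincoro}

For Poisson degrees Corollary \ref{cor3} gives the formula of \cite{CFgiant}. The emerging giant of $G(N,(1+\e)/N)$ has $n\sim2\e N$, $X\sim\frac23\e^3N$ and $\sigma\sim1$. With these values Corollary \ref{cor4} gives $N\ln^2(\e^3N)$, the formula of \cite{FPT}.

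The passage to simple graphs does need some hypothesis. For $\bd=(3,\dots,3,n-1)$, Case (b) gives $\frac43m\ln n$. In a simple graph with these degrees, every vertex is within resistance $1/2$ of the last one, and Matthews' bound \cite{Mat} gives $\Tc\le(1+o(1))m\ln n$. We leave open the cover time of uniform simple graphs whose degrees have unbounded second moment.

\subsection*{Outline of the paper}
Section \ref{struct} splits $\Gd$ into a kernel, paths and a forest, as in \cite{CFL,AC}. Its main step shows that the true core degrees behave like the $K_v$. Binomially thinned degrees are familiar from the analysis of cores in \cite{JLcore}. Here they come from an exact count, which copes with the conditioning on connectivity and with arbitrarily slow growth of $X$.

Section \ref{tools} contains the tools. Case (a) uses a weighted version of Matthews' bound. In Cases (b) and (c) we follow \cite{FPT} in using Zhai's theorem to pass to the free field. We compare the field on the forest with a subcritical branching random walk, by a product martingale in the style of McKean \cite{McK}. For a fixed offspring law the maximum of such a walk is studied in \cite{NZ}. We need estimates that are uniform in the law, and these produce $\La$. The competition between scales in $\La$ resembles that in Derrida's generalized random energy model \cite{Der}.

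Sections \ref{upper} and \ref{lower} prove the upper and lower bounds, and Section \ref{cors} proves the corollaries. Throughout, $c$ and $C$ are positive constants that may change from line to line, $Z$ is a standard normal variable, and we pass to subsequences freely.

\section{Structural properties}\label{struct}
\subsection{Configuration model}
We begin with two applications of switchings that preserve connectivity (compare \cite{Tay}).

\begin{lemma}\label{switch}
Any $r<m$ given pairs of half-edges all occur in $\Gd$ with probability at most $(m-r)^{-r}$.
\end{lemma}
\begin{proof}
Cut two edges of a connected multigraph. The four loose half-edges are distributed among the resulting components as $4$, $3+1$, $2+2$ or $2+1+1$. In each case at most one of their three pairings is disconnected. So at least one of the two switchings of these edges preserves connectivity.

Condition on $i$ given pairs. A further given pair $ab$, if present, can be switched with any of the other $m-i-1$ pairs, and the original pairing can be recovered from the result. Hence $ab$ has conditional probability at most $1/(m-i)$.
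\end{proof}

\begin{lemma}\label{simple}
If $\sum d_v^2=O(m)$, then $\Gd$ is simple with probability $\Omega(1)$.
\end{lemma}
\begin{proof}
Call a loop, or a pair of parallel edges, a defect, and let $\Sigma=\sum_{xy\in E}d_xd_y$. By Lemma \ref{switch} and Markov's inequality, with probability at least $1/2$ there are at most $C$ defects and $\Sigma\le Cm$.

Take an edge $xy$ of a defect. The maximum degree is $O(\sqrt m)$, so by Cauchy--Schwarz the closed neighbourhoods of $x$ and $y$ have total degree $O(m^{3/4})$. Thus at least $m/2$ edges avoid these neighbourhoods and lie in no defect. Switching $xy$ with one of them, preserving connectivity, lowers the number of defects and adds $O(m)$ to $\Sigma$. The reverse operation is determined by two half-edges at equal or adjacent vertices, which can be chosen in $O(m)$ ways. So each of at most $C$ rounds costs a constant factor in probability.
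\end{proof}

All connected simple graphs with degrees $\bd$ are equally likely, so the last sentence of Theorem \ref{th1} follows from the rest.

\subsection{Conductance}
The next fact is well known under degree restrictions \cite{BKW,ACF}. We need it without them.

\begin{lemma}\label{expand}
There is an absolute $\e_0>0$ such that a configuration model with $M\to\infty$ edges and minimum degree at least three has conductance at least $\e_0$ w.h.p., uniformly in the degrees.
\end{lemma}
\begin{proof}
Fix $1\le s\le M$ and put $b=\binom{2M}s\ge(2M/s)^s$. For $x\le1$, the number of vertex sets of total degree $s$ is at most $x^{-s}(1+x^3)^{2M/3}$. With $x^3=s/(2M-s)$ this is at most $(C\sqrt s\,b)^{1/3}$. Exactly $t$ edges leave such a set with probability
\[\binom Mt2^t\binom{M-t}{(s-t)/2}b^{-1}\le\binom Mt2^tb^{-1/2}.\]
For small $\e_0$ we have $\sum_{t\le\e_0s}\binom Mt2^t\le(2eM/\e_0s)^{\e_0s}\le b^{1/12}$. The failure probability is therefore at most $\sum_{s\le M}Cs^{1/6}(s/2M)^{s/12}=o(1)$.
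\end{proof}

By Cheeger's inequality the spectral gap is then bounded below. This remains true after subdividing each edge a bounded number of times, or attaching leaves so that degrees at most double.

We recall some standard facts (see \cite{LPW}). Consider a connected multigraph with degrees $d_v$, stationary law $\pi$, lazy transition probabilities $p_t(u,v)$, and spectral gap at least $\gamma\in(0,1]$. Its Green function
\begin{equation}\label{green}\cG(u,v)=\frac1{2d_v}\sum_{t\ge0}\bigl(p_t(u,v)-\pi_v\bigr)\end{equation}
is symmetric, and $\E_uT_v=2m(\cG(v,v)-\cG(u,v))$, where $T_v$ is the hitting time of $v$. For a probability measure $h$, the least energy of a flow from $h$ to $\pi$ is
\begin{equation}\label{energy}\sum_{u,v}h(u)h(v)\cG(u,v)\le\gamma^{-1}\sum_uh(u)^2/d_u.\end{equation}

\subsection{Core, kernel and forest}\label{decomp}
Let $k_v$ be the degree of $v$ in the 2-core, with $k_v=1$ if $v$ is outside it. Given $k=(k_v)$, write
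\begin{gather*}
N_j=\#\{v:k_v=j\},\qquad n'=N_1,\qquad M=\tfrac12\sum_{k_v\ge3}k_v,\qquad m_c=M+N_2,\\
J=\sum_v(k_v-2)_+,\qquad F_v=(d_v-k_v)\one_{k_v\ge2},\qquad F=\sum_vF_v,\qquad S=\sum_{k_v=1}(d_v-1).
\end{gather*}
Thus the kernel has $M$ edges and the core has $m_c$. A half-edge pointing away from the core is a \emph{slot}. There are $F$ \emph{root slots}, at core vertices, and $S$ others. We always have $J=2X$, and this relation implies
\begin{equation}\label{linear}n'+m_c=m,\qquad F+S=n',\qquad M=X+\#\{v:k_v\ge3\}\in[X,3X].\end{equation}

Let us replace connectivity by the weaker condition that each component has more edges than vertices. A pairing with given $k$ is then specified by four choices:
\begin{itemize}
\item at each $v$, the $k_v$ half-edges that are not slots;
\item a pairing for the kernel, in $(2M-1)!!$ ways;
\item the insertion of the $N_2$ vertices into kernel edges, in $2^{N_2}(m_c-1)!/(M-1)!$ ways;
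\item a bijection from the non-core vertices to the slots that creates no cycle. By the cycle lemma there are $F(n'-1)!$ of these when $n'\ge1$.
\end{itemize}
Given $k$, the choices are uniform and independent. By Lemma \ref{expand} the kernel is connected w.h.p. So the relaxed model is within total variation $o(1)$ of $\Gd$, and we use the two interchangeably. Since $(2M-1)!!/(M-1)!=\Theta(2^M\sqrt X)$, for $\nu_1>0$ the law of $k$ is proportional, up to bounded factors, to
\begin{equation}\label{weight}\one_{J=2X}\;F\,(n'-1)!\,(m_c-1)!\,2^{m_c}\prod_v\binom{d_v}{k_v}.\end{equation}

For $\lambda,\theta>0$ let $Q$ be the product law under which $k_v=1$ has weight $d_v$, and $k_v=j\ge2$ has weight $\lambda\binom{d_v}j\theta^{j-2}$. Let $Z_v$ be the total weight at $v$. Comparing consecutive weights gives
\begin{equation}\label{ident}\theta\,\E_QF=2\,\E_QM,\qquad\lambda\,\E_QS=2\,\E_QN_2.\end{equation}
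If $\E_QJ=2X$, then \eqref{linear} holds in expectation.

The choice $\lambda=\theta=\rho/q$ gives the law of $(K_v)$. We denote expectations under this law by a bar. From \eqref{linear} and \eqref{ident},
\begin{equation}\label{bars}
\bar m_c=\frac{\rho m}{1+q},\quad\bar n'=\frac{2qm}{1+q},\quad p_j=\frac{j\bar N_j}{2\bar m_c},\quad\mu=\frac{\bar N_2}{\bar m_c}=f'(0),\quad\bar F=(1-\mu)\bar n'=\frac{2q\bar M}\rho.
\end{equation}
This agrees with the earlier definition of $\bar F$. Also $\sum_jp_j=1$, and $\bar F\le\nu_1$ because $F=\sum_{k_v=1}(2-d_v)$ when $J=2X$.

Equation \eqref{rho} can be rewritten as
\begin{equation}\label{qeq}\nu_1=\sum_{d_v\ge3}d_v\,\frac{q-q^{d_v-1}}{1-q^{d_v}}.\end{equation}
Each summand lies between $q(d_v-2)$ and $3q(d_v-2)$, so $q\le\nu_1/(2X+\nu_1)\le3q$. Putting $Y=qX$, we get
\begin{equation}\label{Y}\rho\ge\frac{2X}{2X+\nu_1},\qquad Y=\Theta(\min\{\nu_1,X\}),\qquad\rho\bar F=\Theta(Y).\end{equation}

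\subsection{Distribution of the core degrees}
In Cases (b) and (c) we may assume that there are either \emph{few leaves}, $\nu_1\le X^{o(1)}$, or \emph{many leaves}, $\nu_1\ge X^\alpha$ for a fixed $\alpha\in(0,1)$. In both situations we show that, for some $\omega=X^{o(1)}$ and each fixed $j\ge2$, w.h.p.
\begin{equation}\label{counts}M\sim\bar M,\qquad N_j=(1+o(1))\bar N_j+O(\omega).\end{equation}

\begin{lemma}\label{few}
With few leaves, w.h.p.\ \eqref{counts} holds and the forest consists of $\nu_1$ paths, each of length at most $1+o(\ln X)/\k$.
\end{lemma}
\begin{proof}
Suppressing the vertices with $d_v=2$ gives the connected model on the other degrees, with $m'=m-\nu_2\ge X$ edges. The suppressed vertices are spread over these edges according to a uniform composition.

Suppose that some vertex of degree at least three is outside the core. In the suppressed graph, a deepest such vertex $v$ is adjacent to $d_v-1$ leaves. By Lemma \ref{switch} this has probability at most $\sum_{d_v\ge3}d_v(2\nu_1/m')^{d_v-1}=O(\nu_1^2/m')=o(1)$. So the forest consists of paths.

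A given edge receives at least $i$ suppressed vertices with probability at most $(\nu_2/(m-1))^i\le e^{-\k i/2}$, since $\mu\ge\nu_2/m$. A union bound over the $\nu_1$ paths gives the bound on their lengths.

In expectation these paths contain a proportion $O(\nu_1/m')=o(1)$ of the suppressed vertices. At most $\nu_1$ other core vertices have $k_v\ne d_v$. Hence $N_j=(1+o(1))\nu_j+O(\nu_1)$ and $M\sim X+\sum_{j\ge3}\nu_j$. Since $q=o(1)$ and $\bar F\le\nu_1$, the same estimates hold for $\bar N_j$ and $\bar M$.
\end{proof}

With many leaves, put $\omega=\ln^5X$ and $u_*=\omega^2/\bar n'$. For a nonempty vertex set $U$ let
\[f_U(u)=\frac1{|U|}\sum_{v\in U}\bigl(1-(1-u)^{d_v-1}\bigr).\]
Let $\e_n\to0$ sufficiently slowly. Call $U$ \emph{regular} if, for all $u\in[0,1]$,
\begin{equation}\label{regular}
|f_U(u)-f(u)|\le\e_n\min\{u-f(u),\ f(u)+u_*\},\qquad f_U(u)\le(2\mu+X^{-\alpha/2})u.
\end{equation}

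\begin{lemma}\label{many}
With many leaves, the following hold w.h.p.
\begin{enumerate}[(i)]
\item $F\sim\bar F$, and \eqref{counts} holds.
\item For fixed $j\ge2$, uniformly in $u$,
\[\sum_{k_v=j}\chi_u(F_v)=(1+o(1))\sum_v\Pr(K_v=j)\chi_u(d_v-j)+O(\omega).\]
\item List the non-core vertices in uniformly random order. Uniformly in $i\le n'/3$, the vertices after the first $i$ form a regular set, and the sum of $2-d_v$ over the first $i$ is $(i/n'+o(1))F$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{A mixture of product laws.} For $\lambda=e^t\rho/q$ choose $\theta$ so that $\E_QJ=2X$, and call the resulting law $Q_t$. Thus $Q_0$ is the law of $(K_v)$. Put
\[e^{\Phi(t)}=\lambda^X\theta^{-2X}(2+\lambda)^{-m}\prod_vZ_v.\]
The integral $\int_0^\infty\lambda^{m_c-1}(2+\lambda)^{-m}d\lambda$ equals $2^{m_c-m}(m_c-1)!\,(n'-1)!/(m-1)!$. So \eqref{weight} is a constant multiple of
\begin{equation}\label{mixture}\int_{-\infty}^\infty e^{\Phi(t)}\,F\,\one_{J=2X}\,Q_t(k)\,dt.\end{equation}

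Write $J_v=(k_v-2)_+$. By Cauchy--Schwarz,
\[0\le\operatorname{Cov}(J_v,\one_{k_v\ge2})=Q(k_v=1)\,\E J_v\le Q(J_v=0)\,\E J_v^2\le\Var J_v.\]
Implicit differentiation therefore gives $-1\le d\ln\theta/dt\le0$. The partial derivative of $\Phi$ in $\theta$ vanishes, so \eqref{linear} and \eqref{ident} give
\[\Phi'(t)=\E m_c-\frac{\lambda m}{2+\lambda}=\frac{2\E m_c-\lambda\E(F+S)}{2+\lambda}=\frac{2\E M}{2+\lambda}\Bigl(1-\frac\lambda\theta\Bigr).\]
Here $X\le\E M\le3X$ and $1/q\le2+\rho/q\le2/q$. It follows that
\begin{equation}\label{Phi}
\Phi(t)\le\Phi(0)-cY\min\{t^2,|t|\}\ \text{ for all }t,\qquad\Phi(t)\ge\Phi(0)-CYt^2\ \text{ for }|t|\le1.
\end{equation}
By \eqref{ident}, also $\E_{Q_t}F\le6e^{|t|}Y/\rho$.

\smallskip
\textbf{A local estimate.} We claim that for $|t|\le1$,
\begin{equation}\label{local}\E_{Q_t}[F;\,J=2X]\ge cY^{-1/2}\,Y/\rho,\qquad\E_{Q_t}F^2\le C(Y/\rho)^2.\end{equation}
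Order the half-edges at $v$, and mark $k_v$ of them uniformly at random. Let $H_v$ be the number of half-edges after the second mark, with $H_v=0$ if $k_v=1$, and let $H=\sum H_v$. Given $H$, we have $J\sim\mathrm{Bin}(H,\rho')$, where $\rho'=\theta/(1+\theta)=\Theta(\rho)$ and $1-\rho'=\Theta(q)$. In particular $\rho'\E H=2X$.

Call $v$ large if $d_v\ge3$ and $d_v\rho\ge1$. For large $v$, the law of the marks has density $\Theta(1)$, on nonempty sets, with respect to independent marking with probability $\rho'$. So $\E J_v\ge cd_v\rho$, and hence there are $O(X)$ large vertices, of total degree $O(X/\rho)$. For large $v$ the quantity $d_v-2-H_v$ lies between zero and the number of unmarked half-edges before the second mark. Thus $\Var H_v=O(q/\rho^2)$. Also $\E F_v^2=O(qd_v+q^2d_v^2)$.

Any other vertex has $H_v,F_v\le1/\rho$, and both vanish unless $d_v\ge3$, which forces $q>2/3$. Summing gives $\Var H=O(Y/\rho^2)$ and the second part of \eqref{local}.

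So with probability at least $1/2$ we have $\rho'H=2X+O(\sqrt Y)$. In that event the binomial has variance $\Theta(Y)$, and it equals $2X$ with probability at least $cY^{-1/2}$. When it does, $F\ge H-2X\ge cY/\rho$. This proves \eqref{local}.

By \eqref{Phi} and \eqref{local}, the total mass of \eqref{mixture} is at least $ce^{\Phi(0)}/\rho$. The range $|t|>Y^{-1/3}$ contributes a proportion $o(1)$ of it. By Cauchy--Schwarz, every event $\mathcal E$ therefore satisfies
\begin{equation}\label{transfer}\Pr(\mathcal E)\le o(1)+CY\sup_{|t|\le Y^{-1/3}}Q_t(\mathcal E\cap\{J=2X\})^{1/2}.\end{equation}
It is now enough to prove estimates under these $Q_t$ with failure probability $e^{-c\ln^2X}$.

\smallskip
\textbf{Concentration.} Put $B=\ln^2X/\rho$. There are $O(X)$ vertices with $d_v>B$, and each has $Q_t(k_v\le j)\le e^{-cd_v\rho}$ for fixed $j$. They may therefore be counted in $\{k_v\ge3\}$ and omitted from all sums over $\{k_v=j\}$ and from the means of those sums. For $d_v\le B$, and $I=\{j\}$ or $I=[3,\infty)$, we have $\frac d{dt}\ln Q_t(k_v\in I)=O(\ln^2X)$. So $Q_t(k_v\in I)\sim\Pr(K_v\in I)$.

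Let $\phi_v(u)\in[0,1]$ be continuous and nondecreasing in $u\in[0,1]$. Then, uniformly in $u$,
\begin{equation}\label{chern}\sum_{k_v\in I}\phi_v(u)=(1+o(1))\sum_v\Pr(K_v\in I)\phi_v(u)+O(\omega).\end{equation}
To see this, apply Chernoff's bound at $u=0,1$ and at points where the $Q_t$-mean is $\omega(1+1/\ln X)^i$, $i\ge0$. With relative error $1/\ln X$ the failure probabilities sum to $e^{-c\ln^3X}$, and monotonicity fills in the gaps. This gives \eqref{counts} and (ii).

On $\{J=2X\}$ we have $F=\sum_{k_v=1}(2-d_v)$. This sum has mean $2\E M/\theta\sim\bar F$. Since $\lambda(d_v-1)Q(k_v=1)=2Q(k_v=2)$,
\begin{equation}\label{second}
\sum_v(d_v-1)(d_v-2)Q(k_v=1)\le\frac{2\E F}\lambda,\qquad\text{so}\qquad\sum_v(d_v-2)^2Q(k_v=1)=O(\bar F/\rho).
\end{equation}
Now $\bar F/B=\Theta(Y/\ln^2X)$, so Bernstein's inequality gives $F\sim\bar F$.

For (iii), give the vertices independent uniform labels in $[0,1]$. Let $U=U(s)$ be the set of non-core vertices with label above $s\le1/2$. By \eqref{chern} with $\phi_v=(d_v-2)^2/B^2$, we have $\sum_{k_v=1}(d_v-2)^2=o(\bar F^2)$. Doob's inequality for the martingale $(1-s)^{-1}\sum_{U(s)}(2-d_v)$ then gives $\sum_U(2-d_v)\sim(1-s)\bar F$ uniformly in $s$.

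The proof of \eqref{chern} also applies to sums over $U(s)$, with an extra factor $1-s$ in the mean. The result is uniform in $s$ by monotonicity. Apply it with $\phi_v$ equal to
\[1,\qquad1-(1-u)^{d_v-1},\qquad(d_v-1)/B,\qquad(d_v-1)\bigl(1-(1-u)^{d_v-2}\bigr)/B.\]
The first three choices give $|U|\sim(1-s)\bar n'$, then $f_U=(1+o(1))f+o(u_*)$, and then $f_U'(0)\le2\mu+X^{-\alpha/2}$. For the fourth, note that $\omega B=o(\bar F)$ and
\[|U|(1-f_U'(u))=\sum_U(2-d_v)+\sum_U(d_v-1)\bigl(1-(1-u)^{d_v-2}\bigr).\]
So $1-f_U'(u)\sim1-f'(u)$ uniformly, and integration gives $u-f_U(u)\sim u-f(u)$. Finally, the $i$th smallest label is $i/n'+o(1)$.
\end{proof}

\subsection{Distribution of the path lengths}\label{paths}
Condition on a vector $k$ satisfying \eqref{counts}. Let $P_e$ be the core path corresponding to the kernel edge $e$, and let $\ell_e$ be its length. The numbers $\ell_e-1$ form a uniform composition of $N_2$.

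In Case (b) we have $m_c\sim\bar m_c=\Theta(X)$ and $N_2\le X^{1-\Omega(1)}$. Since $\Pr(\ell_e>i)\le(N_2/(m_c-1))^i$, w.h.p.\ all $\ell_e$ are bounded, and the core has spectral gap $\Omega(1)$. A plain configuration model with the core degrees has a cycle component with probability $O(N_2/M)=o(1)$. We may therefore use it in place of the core.

In Case (c) we have $N_2\sim\bar N_2\ge X^{1-o(1)}$. Independent geometric variables conditioned on their sum form a uniform composition, which increases stochastically with the sum (use P\'olya's urn). Take geometrics on $\{0,1,\dots\}$ with means $(1\pm X^{-1/3})N_2/M$ and apply Chebyshev's inequality. This gives a coupling in which w.h.p.
\begin{equation}\label{sandwich}\ell_e^-\le\ell_e\le\ell_e^+\le C\ln X/\k\quad\text{for all }e.\end{equation}
Each of the two families $(\ell_e^\pm)$ is i.i.d.\ and independent of the kernel, with $\Pr(\ell_e^\pm>i)=e^{-\k^\pm i}$ and $\k^\pm\sim\k$.

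\section{Estimating first visits and maxima}\label{tools}
\subsection{A weighted Matthews bound}
Let $(\xi_v)$ be independent exponential variables of mean one. For a vertex set $U$ put $\Psi(U)=\E\max_{v\in U}\xi_v/d_v$, and let $a_v^U$ be the probability that $v$ attains this maximum. The integral in Case (a) is $\Psi([n])$. Put $h_U(z)=\sum_{v\in U}a_v^U\cG(z,v)$.

\begin{lemma}\label{matt}
Suppose that $|\cG(u,v)-\one_{u=v}/d_v|\le\e(1/d_u+1/d_v)$ for all $u,v\in A$. Then the time $\tau_A$ taken to visit all of $A$ satisfies, for every starting vertex $z$,
\[\bigl|\E_z\tau_A/(2m)-\Psi(A)+h_A(z)\bigr|\le4\e\Psi(A).\]
\end{lemma}
\begin{proof}
Let $x_1,x_2,\dots$ list $A$ in order of first visit, let $x_0=z$, and let $U_i=\{x_i,x_{i+1},\dots\}$. Put $b_i=a_{x_i}^{U_i}$. By lack of memory, $\Psi(U_i)-\Psi(U_{i+1})=b_i/d_{x_i}$. Hence $\sum_ib_i/d_{x_i}=\Psi(A)$, whatever the order.

Outside a nonempty set $U$, one step of the walk increases $h_U$ by $1/(2m)$ in expectation. Optional stopping gives
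\[\frac{\E_z\tau_A}{2m}=\E\sum_i\bigl(h_{U_i}(x_i)-h_{U_i}(x_{i-1})\bigr)=-h_A(z)+\E\sum_i\Bigl(b_i\cG(x_i,x_i)-\sum_{j>i}b_{ij}\cG(x_i,x_j)\Bigr),\]
where $b_{ij}=a_{x_j}^{U_{i+1}}-a_{x_j}^{U_i}\ge0$. Since $\sum_{j>i}b_{ij}\le b_i$ and $\sum_{i<j}b_{ij}\le b_j$, the lemma follows.
\end{proof}

\subsection{The free field}
The free field $\eta$ is the centred Gaussian process with $\E(\eta_u-\eta_v)^2=R_{\rm eff}(u,v)$. We normalize it by requiring some weighted average of its values to vanish. The quantity $\cM=\E\max_v\eta_v$, computed with the graph fixed, does not depend on the normalization. If the average is taken with respect to $\pi$, the covariance is $\cG$. The following is obtained by integrating the tail bound of \cite[Theorem 1.1]{Zhai}.

\begin{theorem}[Zhai]\label{zhai}
For connected multigraphs with $m$ edges and $\max_{u,v}R_{\rm eff}(u,v)=o(\cM^2)$, we have $\Tc\sim m\cM^2$.
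\end{theorem}

For the rest of this section we are in Case (b) or (c). It suffices to prove, for every fixed $\e>0$, that
\begin{equation}\label{goal}
\Pr\bigl(\max_v\eta_v>(1+\e)\G\bigr)\to0,\qquad\text{and w.h.p.}\quad\cM\ge(1-\e)\G.
\end{equation}
The first probability is over both the graph and the field. Indeed, the first statement forces $\max_v\Var\eta_v=o(\G^2)$ w.h.p. This verifies the hypothesis of Theorem \ref{zhai}, and Gaussian concentration then gives $\cM\le(1+\e+o(1))\G$.

We measure errors in units of
\[\U=\sqrt{\ln X}+\ln X/\sqrt\k.\]
In both cases $\U=O(\G)$. This is clear in Case (c). In Case (b), use $\La(1/\bar F)\ge\sqrt{2\ln\bar F}$ if there are many leaves, and a one-vertex pattern with $u=1$ if there are few.

The restriction of $\eta$ to the core is the free field of the core. Its increments along forest edges are standard normal, independent of each other and of that restriction. With few leaves, Lemma \ref{few} and the maximal inequality for Gaussian walks show that w.h.p.
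\begin{equation}\label{fewgain}\max_v\eta_v\le\max_{k_v\ge2}\eta_v+o(\U).\end{equation}

\subsection{Climbs}
Let $\nu_1>0$, and put $\k(t)=\ln(t/f(t))$. Since $f$ is concave, $\k(t)$ is continuous and nondecreasing, with $\k(0+)=\k$. Write $f^{\circ h}$ for the $h$th iterate of $f$.

\begin{lemma}\label{climb}
For $0<u\le v\le1$:
\begin{enumerate}[(i)]
\item $\displaystyle\La(u)-\La(v)\le\int_u^v\frac{dt}{t\sqrt{2\k(t)}}+\min\bigl\{\sqrt{2\ln(v/u)},\sqrt{\k(v)/2}\bigr\}$;
\item $\La(u)-\La(v)\ge\ln(v/u)/\sqrt{2\k(v)}-\sqrt{2\k(v)}$;
\item if $f^{\circ h}(1)\ge u$, then $h\le2\La(u)/\sqrt{\k(u)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In a climb to level $u$, let $i$ be the first index with $u_i<v$, if there is one, and put $a=\ln(v/u_i)$. Lower $y_i$ until $u_i=v$, or delete step $i$ if this is impossible. Either way we lose at most $\sqrt{2a}\le a/\sqrt{2\k(v)}+\sqrt{\k(v)/2}$. Delete all later steps. Each of these satisfies
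\[y_{j+1}\le\frac{\k(u_j)+y_{j+1}^2/2}{\sqrt{2\k(u_j)}}\le\int_{u_{j+1}}^{u_j}\frac{dt}{t\sqrt{2\k(t)}}.\]
(ii) Append steps of size $\sqrt{2\k(v)}$ to a climb to level $v$. Each gives $u_{i+1}\ge e^{-2\k(v)}\min\{u_i,v\}$.

(iii) Put $t_i=f^{\circ i}(1)$. The steps $y_i=\sqrt{2\k(t_{2i-2})}$, for $i\le\lceil h/2\rceil$, give $u_i=t_{2i-1}\ge u$.
\end{proof}

By (i), $\La$ is finite and continuous, and
\begin{equation}\label{modulus}\La(uX^{-\delta})\le\La(u)+2\sqrt\delta\,\U\qquad(0\le\delta\le1).\end{equation}
Enlarging the last step of a climb shows that $\La$ decreases strictly from $\infty$ to $\La(1)=0$. Let $W$ be its inverse. Appending a step gives
\begin{equation}\label{W}W(x)\ge e^{-x^2/2},\qquad W(x)\ge e^{-y^2/2}f(W(x-y))\quad(0\le y\le x).\end{equation}

\subsection{The field on the forest}
Assume now that there are many leaves. Let $f^+$ and $f^-$ be the pointwise maximum and minimum of $f_U$ over all regular sets $U$. Each $g\in\{f^+,f^-\}$ is continuous and nondecreasing, and $g(t)/t$ is nonincreasing and at most one. In particular $g$ is subadditive, if we put $g(t)=g(1)$ for $t>1$. By \eqref{regular}, uniformly in $t$,
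\begin{align}
&g(t)\sim f(t)\quad\text{and}\quad\ln(t/g(t))\sim\k(t)\qquad\text{if }f(t)\ge u_*,\label{g1}\\
&g(t)\le2f(t)+u_*,\qquad\ln(t/g(t))\ge\min\{(1-o(1))\k,\ \tfrac\alpha4\ln X\}.\label{g2}
\end{align}
Consider the equation
\begin{equation}\label{fixed}
w(x)=\E\,\hat w(x-Z),\qquad\text{where }\hat w(x)=\begin{cases}1&x<0,\\g(w(x))&x\ge0.\end{cases}
\end{equation}
Iterating from $w=0$ gives an increasing sequence whose limit is a nonincreasing solution. We call this solution $w^\pm$ when $g=f^\pm$.

For a root slot $s$, let $\zeta_s$ be the maximum of the field on the tree filling $s$, measured from its value at the core vertex of $s$.

\begin{lemma}\label{compare}
W.h.p.\ $k$ is such that, uniformly over real thresholds $(y_s)$,
\[1-\exp\Bigl(-\frac15\sum_sw^-(y_s)\Bigr)-o(1)\le\Pr(\exists s:\zeta_s>y_s\mid k)\le\sum_sw^+(y_s)+o(1).\]
\end{lemma}
\begin{proof}
Split the root slots into five sets of size at most $F/4$, and let $A$ be one of them. Grow trees from $A$ as follows. Fill an open slot with a uniform unused non-core vertex $v$, give $v$ an independent normal increment, and open its $d_v-1$ slots. Stop when no slot is open, that is, when the sum of $2-d_v$ over the used vertices reaches $|A|$. By Lemma \ref{many}(iii), w.h.p.\ this happens after $i=(|A|/F+o(1))n'$ steps, and the unused set is regular throughout.

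An outcome with $i$ vertices has probability $(n'-i)!/n'!$ in this process. In the true forest its probability is $(F-|A|)(n'-i-1)!/(F(n'-1)!)$. The ratio of the two is $(1-|A|/F)/(1-i/n')=1+o(1)$. So the two laws are within total variation $o(1)$.

The \emph{budget} of an open slot in the tree of $s$ is $y_s$ minus the sum of the increments leading to it. Let $\Pi^\pm$ be the product of $1-w^\pm(\text{budget})$ over the open slots, or zero if a threshold has been exceeded. Suppose that a slot with budget $y$ is filled from the unused set $U$. Its factor is replaced by one whose conditional mean is
\[\E\bigl[1-f_U(w^\pm(y-Z));\ Z\le y\bigr].\]
By \eqref{fixed}, $\Pi^+$ is a submartingale and $\Pi^-$ is a supermartingale as long as $U$ is regular. At the end, both equal the indicator that no threshold was exceeded. So the probability of this event lies between $\prod_A(1-w^+(y_s))-o(1)$ and $\prod_A(1-w^-(y_s))+o(1)$. Sum over the five sets for the upper bound, and choose the best one for the lower bound.
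\end{proof}

\begin{lemma}\label{steps}
Let $(g,w)=(f^\pm,w^\pm)$, and let $a,\beta>0$ and $b\ge0$.
\begin{enumerate}[(i)]
\item Suppose that $x\ge0$, that $w(x)\le a$, and that $g(t)\le e^{-\beta^2/2}\max\{t,b\}$ for all $t$. Then, with $C$ absolute,
\[w(x+1+z)\le b+Cae^{\beta^2/2-\beta z}\qquad(z\ge0).\]
\item If $w(x)\ge a$ and $g(a)\ge e^{-\k'}a$, then $w(x+y)\ge ae^{-\ell\k'}\Pr(\sqrt\ell Z\ge y)$ for all real $y$ and integers $\ell\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Consider the integral \eqref{fixed} for $w(x+1+z)$. Comparing normal densities, the values of $\hat w$ on $(-\infty,x)$ contribute at most $e^{-(1+z)^2/2}w(x)$. Those on $[x,x+1)$ contribute at most $a\Pr(Z>z)$. Together this is at most $Ca\Pr(Z>z)$, which is no more than the contribution of the function $x+1+z'\mapsto Cae^{-\beta z'}$ on $z'<0$. The same holds for each iterate defining $w$.

If an iterate obeys the claimed bound, then its $\hat w(x+1+z')$ is at most $b+Cae^{-\beta z'}$ for $z'\ge0$. Since $\E e^{\beta Z}=e^{\beta^2/2}$, the next iterate obeys the bound too.

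(ii) We have $\hat w\ge g(w)\ge e^{-\k'}\min\{w,a\}$. Apply \eqref{fixed} $\ell$ times, starting from $w\ge a\one_{(-\infty,x]}$.
\end{proof}

\begin{lemma}\label{quant}
For every $\e>0$ there is $\delta>0$ such that, for large $n$ and all $u\in[1/\bar F,1]$,
\[w^+\bigl((1+\e)\La(u)+\e\U\bigr)\le uX^{-\delta},\qquad w^-\bigl((1-\e)\La(u)-\e\U\bigr)\ge\tfrac12\min\{1,uX^\delta\}.\]
\end{lemma}
\begin{proof}
It is enough to prove this with $O(\e)$ in place of $\e$, for small $\e$. Put $\delta=\e^2/5$. We first show that, uniformly for $X^\delta/\bar F\le u\le1$,
\begin{equation}\label{star}
w^+\bigl((1+O(\e))\La(u)+o(\U)\bigr)\le2u,\qquad w^-\bigl((1-O(\e))\La(u)-o(\U)\bigr)\ge u/2.
\end{equation}
Note that $u_*=o(u)$ in this range. Choose $z_0\ge4$ so large that
\[3\,\E\bigl[e^{(Z-z_0)^2/(2(1+\e)^2)};\ Z>z_0\bigr]\le\tfrac12,\]
and put $\k_0=(z_0/\e)^2$. Let $v_0$ be the least $t\in[u,1]$ with $\k(t)\ge\k_0$, or $v_0=1$ if there is none.

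\smallskip
\textbf{From level $1$ to level $v_0$.} We prove \eqref{star} with $v_0$ in place of $u$. If $v_0=1$, use $w^+(0)\le1$ and $w^-(0)\ge1/2$. Otherwise $f^+(t)\le t/3$ for $t\ge v_0$. Put $t_i=(f^+)^{\circ i}(1)$. We claim that
\begin{equation}\label{induct}w^+((1+\e)x+iz_0)\le W(x)+t_i\qquad(0\le x\le\La(v_0)).\end{equation}
This is trivial for $i=0$. To pass to $i+1$, write $Z=z_0+(1+\e)y$ in \eqref{fixed}. When $y\le0$ the integrand is at most $W(x)/3+t_{i+1}$, by subadditivity. When $y>0$ it is at most $3e^{y^2/2}W(x)+t_{i+1}$, by \eqref{g2} and \eqref{W}. The choice of $z_0$ completes the induction.

If $f^+(t)\ge v_0$, then $f^+(f^+(t))\le f^+(t)/3\le f(t)$. So $t_{2i}\le f^{\circ i}(1)$ as long as $t_{2i}\ge v_0$. By Lemma \ref{climb}(iii), $t_i\le v_0$ for some $i=O(1+\La(v_0)/\sqrt{\k_0})$. Now \eqref{induct} with $x=\La(v_0)$ gives the upper estimate.

For the lower estimate, take a nearly optimal climb to level $v_0$. By Lemma \ref{climb}(iii) it has $h=O(1+\La(v_0)/\sqrt{\k_0})$ steps. Delete the steps with $y_i<1$; this only raises the remaining $u_i$. For $y\ge1$ we have $\Pr(Z\ge y-3)\ge\frac32e^{-y^2/2}$. Hence \eqref{g1} and Lemma \ref{steps}(ii) with $\ell=1$ give $w^-(\sum_{j\le i}(y_j-3))\ge u_i$ by induction. The total loss is at most $4h$.

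\smallskip
\textbf{From level $v_0$ to level $u$.} Suppose that $u<v_0$, so that $\k(t)\le\k_0$ on $[u,v_0]$. Choose $v_0>v_1>\dots>v_r=u$ so that $\k(v_i)/\k(v_{i+1})$ equals $1+\e$ for $i<r-1$, and is at most $1+\e$ for $i=r-1$. Then
\[\sum_i\k(v_i)^{-1/2}=O_\e(\k^{-1/2})=o(\U).\]
We may therefore afford an error $O_\e(\k(v_i)^{-1/2})$ in block $i$, and this includes errors $O_\e(1)$. Put $\Delta_i=\ln(v_i/v_{i+1})/\sqrt{2\k(v_i)}$. Lemma \ref{climb}(i),(ii) give
\[\La(u)-\La(v_0)=(1+O(\e))\sum_i\Delta_i+o(\U).\]

Suppose that $w^+(x)\le2v_i$. Apply Lemma \ref{steps}(i) with $b=v_{i+1}$ and $\beta^2/2=\ln(b/f^+(b))\sim\k(v_{i+1})$. It shows that $w^+\le2v_{i+1}$ after a further distance $(1+O(\e))\Delta_i+O_\e(\k(v_i)^{-1/2})$.

Suppose that $w^-(x)\ge v_i/2$. Put $\k'=\ln(v_i/f^-(v_i))\sim\k(v_i)$, $\ell=\lceil C_\e/\k'\rceil$ and $y=\ell\sqrt{2\k'}$, with $C_\e$ large. By Lemma \ref{steps}(ii), advancing by $y=O_\e(\k(v_i)^{-1/2})$ multiplies our lower bound on $w^-$ by at least $e^{-(2+\e)\ell\k'}$. Repeating this, we still have $w^-\ge v_{i+1}/2$ after a distance $(1-O(\e))\Delta_i-y$. Summing over the blocks proves \eqref{star}.

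\smallskip
For general $u\ge1/\bar F$, apply \eqref{star} at $\min\{1,uX^\delta\}$ and use \eqref{modulus}. This gives the bound on $w^-$. For $w^+$, apply in addition Lemma \ref{steps}(i) with $b=0$, $z=\e\U$ and $\beta=\min\{\sqrt\k,\e\sqrt{\ln X}\}$, as \eqref{g2} permits. This gains a factor $CX^{-\e^2/2}$, which is enough.
\end{proof}

\section{Upper bounds}\label{upper}
In Cases (b) and (c) we condition on a vector $k$ for which the conclusions of the preceding lemmas hold, and we prove the first part of \eqref{goal}.

\subsection{Case (c): $\mu=X^{-o(1)}$}
Here $\k=o(\ln X)$ and $\U=\Theta(\ln X/\sqrt\k)$. Normalize $\eta$ to have mean zero under the stationary law $\pi$ of the kernel.

\begin{lemma}\label{corec}
Fix a small $\e>0$ and let $\beta=(1-\e)\sqrt{2\k}$. Then w.h.p.
\[\max_{k_v\ge2}\eta_v\le(1+O(\e))\frac{\ln X}{\sqrt{8\k}},\qquad\sum_vF_ve^{\beta\eta_v}\le X^{o(1)}F.\]
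\end{lemma}
\begin{proof}
By Thomson's principle, $\Var\eta_v$ is at most the energy of any unit flow from $v$ to $\pi$. We construct flows that do not depend on the path lengths.

Let $e$ be a kernel edge with an endpoint $x$. The unit current from $x$ to $\pi$ in the unsubdivided kernel has energy $O(1)$, by \eqref{energy}. It is at most one on each edge, and on $e$ it is directed away from $x$. For $v\in P_e$, add a unit flow from $v$ to $x$ along $P_e$. The sum is still at most one on every edge. So, on the event \eqref{sandwich},
\begin{equation}\label{Ve}
\max_{v\in P_e}\Var\eta_v\le V_e:=\sum_{e'}b_{ee'}\ell_{e'}^+,\qquad0\le b_{ee'}\le1,\quad\sum_{e'}b_{ee'}\le C,
\end{equation}
where the coefficients depend only on the kernel.

For most edges we can do better. Send flow $1/2$ from $v$ to each end of $e$. At each vertex reached, split the arriving flow equally among the other edges. Stop after $L$ steps, or on reaching a vertex of kernel degree above $D$, where $L$ and $D$ are large constants. Call $e$ \emph{good} if no vertex of degree at most $D$ is reached twice.

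A bad edge is joined to a short cycle by a short path, with all the vertices involved of degree at most $D$. The expected number of such cycles is $O(1)$, so w.h.p.\ at most $\ln X$ edges are bad. For a good edge the flow is at most $1/2$ everywhere, and has energy $O(1)$ in the kernel. It ends in a measure $h$ with $\sum h(x)^2/k_x\le2^{-L}+1/D$. By \eqref{energy} it can be continued to $\pi$ by a flow of energy at most $\e^2$. So for good $e$ we may take $b_{ee'}\le(1/2+\e)^2$ in \eqref{Ve}.

The variable $\ell_e^+$ is the ceiling of an exponential of rate $\k^+$. Hence $\E e^{t\ell_e^+}\le e^t(1-t/\k^+)^{-1}$ for $0\le t<\k^+$. By independence,
\begin{equation}\label{mgf}
\E e^{tV_e}\le e^{O_\e(1+\k)}=X^{o(1)}\qquad\text{if }0\le t\le4\k\text{ and }t\max_{e'}b_{ee'}\le(1-\e)\k.
\end{equation}

Mark the endpoints and every $\lceil1/\k\rceil$th vertex of each path. This gives $O(\ln X)$ marks per path. Use Markov's inequality for $e^{\beta'\eta_v}$ and \eqref{mgf}, with $\beta'=(1-3\e)\sqrt{8\k}$ on good paths and $\beta'=\sqrt\k$ on bad ones. A union bound gives the first assertion for the marked vertices.

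Between consecutive marks, the increments of $\eta$ have variance at most those of a Gaussian walk. By the Sudakov--Fernique inequality and Gaussian concentration, all these segments have oscillation $O(\sqrt{\lceil1/\k\rceil\ln X})=o(\U)$ w.h.p. This proves the first assertion.

For the second, take expectations on the event \eqref{sandwich} and use \eqref{mgf} with $t=\beta^2/2$. For a kernel vertex, $e^{\beta\eta_v}$ has expectation at most $X^{o(1)}$. A vertex with $k_v=2$ lies on $P_e$ with probability $(\ell_e-1)/N_2$, given the lengths. Its expectation is therefore at most $X^{o(1)}M\ln X/(\k N_2)$. This is $X^{o(1)}$, because $M/N_2\sim(1-\mu)/\mu\le\k/\mu$. Now apply Markov's inequality.
\end{proof}

With few leaves, Lemma \ref{corec} and \eqref{fewgain} finish the proof.

With many leaves, $\rho\ge1/\bar F$ by \eqref{Y}. Lemma \ref{quant} gives $w^+(x_0)\le\rho$ at $x_0=(1+\e)\La(\rho)+\e\U$. By Lemma \ref{steps}(i) and \eqref{g2},
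\[w^+(x_0+1+z)\le X^{o(1)}\rho e^{-\beta z}\qquad(z\ge0).\]
Put $z_1=(1+C\e)\ln X_*/\sqrt{2\k}$, with $C$ large. Since $X_*\ge\sqrt X$, w.h.p.\ $z_1$ exceeds the field everywhere on the core. Condition on the core and its field. By Lemma \ref{compare}, the field exceeds $x_0+1+z_1=(1+O(\e))\G$ with probability at most $o(1)$ plus
\[\sum_vF_v\,w^+(x_0+1+z_1-\eta_v)\le X^{o(1)}\rho Fe^{-\beta z_1}\le X^{o(1)}YX_*^{-1-\e}.\]
This is $o(1)$, because $Y=O(X_*)$.

\subsection{Case (b): $\mu\le X^{-\Omega(1)}$}\label{upperb}
The core has spectral gap at least some constant $\gamma$, and $\U=\Theta(\sqrt{\ln X})$. Normalize $\eta$ by the stationary law of the core. Fix a small $\e$ with $1/\e$ an integer.

For constants $L$ and $D$, let $\cB_v$ be the set of vertices reached from $v$ by core paths of length at most $L$ on which every vertex has core degree at most $D$. Let $R_v$ be the resistance in the core from $v$ to the complement of $\cB_v$, with $R_v=0$ if $k_v>D$. For $L$ large, and then $D$ large,
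\begin{equation}\label{trunc}\Var\eta_v\le R_v+\e.\end{equation}
Indeed, in \eqref{green} the terms with $t>L$ contribute at most $\gamma^{-1}(1-\gamma/2)^L$. Closed walks that stay in $\cB_v$ contribute at most $R_v$. Every other closed walk of length $t\le L$ is at a vertex $x$ with $k_x>D$ at some time $s$. By reversibility,
\[\sum_{k_x>D}\frac{p_s(v,x)p_{t-s}(x,v)}{k_v}=\sum_{k_x>D}\frac{p_s(v,x)p_{t-s}(v,x)}{k_x}\le\frac1D,\]
so these walks contribute at most $(L+1)^2/D$. Note also that $R_v\le4/\gamma$, by \eqref{energy}.

Put $z_*=C\sqrt{\e\ln X}$, where $C$ is large in terms of $\gamma$. There are $O(X)$ vertices with $k_v>D$, and each has variance at most $\e$. W.h.p.\ at most $\ln X$ of the sets $\cB_v$ contain a cycle. So w.h.p.\ the field is below $z_*$ at all vertices of these two kinds.

For any other core vertex, $\cB_v$ is a pattern $T_v$ from a fixed finite list, and $R_v=R(T_v)$. Put $N^+(T,u)=\max\{1,N(T,u)\}$, which is $O(X)$. The first moment in the configuration model gives
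\[\E\sum_{v:\,T_v=T}\chi_u(F_v)=O\bigl(N(T,u)+\omega\bigr)\le X^{o(1)}N^+(T,u).\]
Here we use \eqref{counts} and, for $u<1$, the assumption of many leaves and Lemma \ref{many}(ii).

Let $0<z\le\G$, and put $u=W(\G-z)$, so that $u=1$ when $z=\G$. The definition of $\G$ gives $\sqrt{2R(T)\ln N^+(T,u)}\le z$. By \eqref{trunc}, a vertex with $T_v=T$ has $\eta_v\ge z+z_*$ with probability at most $X^{-\e}/N^+(T,u)$. Hence w.h.p.
\begin{equation}\label{levels}\sum_{k_v\ge2}\chi_{W(\G-z)}(F_v)\,\one_{\eta_v\ge z+z_*}=o(1).\end{equation}
Taking $z=\G$ shows that the field is below $\G+z_*$ on the core. With few leaves, \eqref{fewgain} now finishes the proof.

With many leaves, use \eqref{levels} for $z=\e\G,2\e\G,\dots,\G$. Since $\La(1/\bar F)\le\G$, Lemma \ref{quant} and monotonicity give
\[w^+(\G+\e\G)=o(1/\bar F),\qquad w^+(\G-z+\e\G)\le W(\G-z)+o(1/\bar F).\]
Put $x=\G+z_*+2\e\G$. Given the core and its field, Lemma \ref{compare} bounds the probability that the field exceeds $x$ by
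\[o(1)+\sum_v\min\{1,\ F_vw^+(x-\eta_v)\}.\]
A vertex with $\eta_v<z_*+\e\G$ contributes $o(F_v/\bar F)$. A vertex with $z\le\eta_v-z_*<z+\e\G$, for $z$ in our grid, contributes at most $\chi_{W(\G-z)}(F_v)+o(F_v/\bar F)$. By \eqref{levels} the sum is $o(1)$. Since $x=(1+O(\sqrt\e))\G$, we are done.

\subsection{Case (a): $\nu_j\le X^{o(1)}$ for all $j$}\label{uppera}
Let $d$ be the minimum degree and let $A=\{v:d_v\le d\ln^2n\}$. For $v\in A$ we have $d_v/m\le2\ln^2n/n$. Fix a small $\e$, and let $A_0=\{v:d_v<4/\e\}$. The total degree of $A_0$ is at most $X^{o(1)}$.

Let $u\notin A_0$ and $r=\lceil\e d_u\rceil\ge4$. By Lemma \ref{switch}, at least $r$ edges join $u$ to a given set of total degree $s$ with probability at most $2^{d_u}(2s/m)^r\le(2^{1+1/\e}s/m)^r$. Union bounds show that w.h.p.:
\begin{itemize}
\item no edge has both ends in $A_0$;
\item each $u\notin A_0$ has fewer than $\e d_u$ edges to $A_0$;
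\item each $u\notin A_0$ has fewer than $\e d_u$ edges to any one vertex of $A$, loops included.
\end{itemize}
By the first two properties, $\Gd$ is obtained from its kernel by subdividing some edges once and attaching leaves, and degrees at most double. So its spectral gap is at least an absolute constant $\gamma$. By all three properties, the non-lazy transition matrix $P$ satisfies
\[P^2(v,v)=\sum_uP(v,u)P(u,v)\le3\e\qquad(v\in A).\]

Let $\Pi_{uv}=\sqrt{d_ud_v}/(2m)$ and $\mathcal P_{uv}=\sqrt{d_u/d_v}\,P(u,v)-\Pi_{uv}$. Then
\[\sqrt{d_ud_v}\,\cG(u,v)=\bigl(I+(I-\mathcal P)^{-1}\mathcal P-\Pi\bigr)_{uv}.\]
Column $v$ of $\mathcal P$ has norm at most $P^2(v,v)^{1/2}$, and $\|(I-\mathcal P)^{-1}\|\le1/\gamma$. As $\e$ is arbitrary, w.h.p.
\begin{equation}\label{Ga}
\cG(u,v)=\frac{\one_{u=v}}{d_v}+\frac{o(1)}{\sqrt{d_ud_v}}+O\Bigl(\frac1m\Bigr)\ \text{ for }v\in A,\qquad\cG(u,v)=\frac{O(1)}{\sqrt{d_ud_v}}\ \text{ for all }v.
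\end{equation}
So Lemma \ref{matt} applies with an error parameter $o(1)$. Moreover $h_A\ge-o(1/d)$ everywhere, while $\Psi(A)\ge1/d$. Hence $\E_z\tau_A\le(1+o(1))2m\Psi(A)$ for every $z$.

By \eqref{Ga}, a vertex outside $A$ is hit in expected time $O(m/(d\ln n))$ from anywhere, and in expected time $O(m/(d\ln^2n))$ from outside $A$. Matthews' bound \cite{Mat} says that a set of at most $n$ vertices, with mutual expected hitting times at most $t$, is covered from any of its points in expected time at most $t(1+\ln n)$. So the complement of $A$ is covered in expected time $O(m/(d\ln n))=o(m\Psi(A))$. Since $\Psi(A)\le\Psi([n])$, the upper bound follows.

\section{Lower bounds}\label{lower}
\subsection{Case (a)}
The function $h_A$ has mean zero under $\pi$, so $h_A(z)\le0$ for some $z$. Lemma \ref{matt} gives $\E_z\tau_A\ge(1-o(1))2m\Psi(A)$. Finally, $\Psi([n])-\Psi(A)=O(1/(d\ln n))=o(\Psi(A))$.

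\subsection{Case (b)}
We start with two remarks that also apply in Case (c). By the Markov property and Jensen's inequality, $\cM$ is at least the expected maximum of the field conditioned to vanish on any nonempty vertex set. That maximum is nonnegative. So if it exceeds $x$ with probability $1-o(1)$, over both the graph and the field, then w.h.p.\ $\cM\ge(1-o(1))x$.

Let the field vanish on the core. With many leaves, Lemmas \ref{compare} and \ref{quant}, with $u=1/\bar F$, give w.h.p.
\begin{equation}\label{forestlow}\cM\ge(1-o(1))\La(1/\bar F)-o(\U).\end{equation}
With few leaves this is trivial, since $\La(1/\bar F)=o(\U)$ by \eqref{modulus} and $\bar F\le\nu_1$.

Now assume Case (b), and take a nearly optimal pair $(T,u)$ in the definition of $\G$. Either $u=1$ or $1\le N(T,u)\le u\bar F$. So $\La(u)\le\La(1/\bar F)$. With few leaves we may thus replace $u$ by $1$, at a cost of $o(\U)$.

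We first reduce to a bounded pattern. Since $N(T,u)\ge1$ and $p_2\le X^{-\Omega(1)}$, only $O(1)$ labels equal two. For a connected set $T'\subseteq T$, the number of edges leaving $T'$, ground edges included, is $2+\sum_{x\in T'}(j(x)-2)\ge c\sum_{x\in T'}j(x)$. By Cheeger's inequality, the walk killed at the ground has spectral gap $\Omega(1)$. So $R(T)=O(1)$.

The proof of \eqref{trunc} now applies to the killed walk. Replacing $T$ by the set $\cB_o$ lowers $R(T)$ by at most $\e$, and it does not lower $N(T,u)$. If $j(o)>D$, then $R(T)\le\e$. In that case, and also if $N(T,u)\le X^\e$, the pair has value at most $\La(1/\bar F)+O(\sqrt{\e\ln X})$, and \eqref{forestlow} suffices. We may therefore assume that $T$ is fixed and that $N:=N(T,u)>X^\e$.

Every label $j$ of $T$ then has $\bar N_j\ge cX^\e$, so $N_j\sim\bar N_j$. Give each copy of $T$ in the core, with core degrees equal to the labels, the weight $\chi_u(F_v)\le1$, where $v$ is its root. By \eqref{counts} and Lemma \ref{many}(ii), the expected total weight is $\Theta(N)$. All degrees in a copy are bounded, so each copy meets or is adjacent to only $O(1)$ others. Overlapping pairs therefore contribute $O(N)$ to the second moment. Disjoint pairs contribute at most $1+O(1/X)$ times the squared mean. So w.h.p.\ the total weight is $\Theta(N)$, and we can select disjoint, mutually non-adjacent copies of total weight $\Omega(N)$.

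Let the field vanish on the rest of the core. Its values at the selected roots are independent, with variance at least $R(T)$. (An extra edge inside a copy gives no less resistance than two edges to the ground.) Put $z=\sqrt{2R(T)\ln(NX^{-\e/2})}$. Each root has $\eta_v\ge z$ with probability at least $X^{\e/2-o(1)}/N$. By Chebyshev's inequality, the total weight of these roots tends to infinity w.h.p.

If $u=1$, this gives $\cM\ge(1-o(1))z$. If $u<1$, put $x=z+(1-\e)\La(u)-\e\U$. By Lemma \ref{quant},
\[\sum_vF_v\,w^-(x-\eta_v)\ge\frac12\sum_{v:\,\eta_v\ge z}uF_v\to\infty.\]
By Lemma \ref{compare} the field exceeds $x$ w.h.p. In both situations $\cM\ge(1-O(\sqrt\e))\G$, as required.

\subsection{Case (c)}
Suppose first that $\nu_1\le\sqrt X$. Then $\rho\to1$, so $\La(\rho)=o(\U)$ and $\G\sim\ln X/\sqrt{8\k}$. By \eqref{sandwich}, w.h.p.\ at least $X^{1/2-o(1)}$ paths have length at least $\ell=\lfloor\ln X/(2\k)\rfloor$, and $\ell\to\infty$. The midpoints of long paths also give the lower bound in \cite{CFL}. Let the field vanish on the kernel. The values at these midpoints are independent, with variance at least $(1-o(1))\ell/4$. W.h.p.\ their maximum is at least
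\[(1-o(1))\sqrt{2\cdot\tfrac\ell4\cdot\tfrac12\ln X}\sim\G.\]

Suppose now that $\nu_1>\sqrt X$, so that $\rho\bar F=\Theta(X_*)$. By \eqref{second} and Taylor's theorem,
\[\mu-\frac{f(t)}t\le\frac t{2\bar n'}\sum_v(d_v-1)(d_v-2)\Pr(K_v=1)\le\frac{(1-\mu)t}\rho.\]
Since $\mu=X^{-o(1)}$, it follows that $\k(\rho X^{-\e})\sim\k$ for each fixed $\e>0$. Lemma \ref{climb}(ii), with $v=\rho X^{-\e}$, gives
\[\La(1/\bar F)\ge\La(\rho)+(1-o(1))\frac{\ln X_*-\e\ln X}{\sqrt{2\k}}-O(\sqrt\k)\ge(1-O(\e))\G.\]
Together with \eqref{forestlow}, this completes the proof of Theorem \ref{th1}.\qed

\section{Proofs of the corollaries}\label{cors}
\begin{proof}[Proof of Corollary \ref{cor2}]
We must show that $\La(\rho)=o(\U)$. By \eqref{modulus} this holds if $\rho=X^{-o(1)}$. By \eqref{Y}, that covers the case $\nu_1\le X^{1+o(1)}$.

For the other case put $\Sigma=\sum_{d_v\ge3}d_v$ and $s=\Sigma^{-1}\sum_{d_v\ge3}d_v^2=X^{o(1)}$. We may assume that $\rho<1/(4s)$. At least $\Sigma/(4s)$ vertices have $3\le d_v\le2s$, and each of them has $\Pr(K_v=1)\ge1/2$. Hence
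\[\k(t)\ge\mu-f(t)/t\ge t\Sigma/(8s\bar n').\]
On the other hand $\bar F\le\sum_{d_v\ge3}d_v\Pr(K_v\ge2)\le\rho s\Sigma$. So $1-\mu\le\rho s\Sigma/\bar n'<3/5$, and $\k\le2\rho s\Sigma/\bar n'\le5\rho s$. Thus $\k(t)\ge\k\max\{1,t/(16\rho s^2)\}$. Lemma \ref{climb}(i) now gives
\[\La(\rho)=O\Bigl(\frac{\ln s}{\sqrt\k}+\sqrt{\ln(5s/\k)}\Bigr)=o(\U).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Janson and Luczak \cite[Theorem 2.3]{JL} show that w.h.p.\ $\mathcal C_1$ has $(a_j(1-q_0^j)+o(1))n$ vertices of degree $j$ and $(\frac12\varphi'(1)(1-q_0^2)+o(1))n$ edges, and that all other components have $o(n)$ vertices. Given its vertex set, $\mathcal C_1$ is a uniform connected simple graph with its degrees.

For these degrees, $q_0$ solves the limit of \eqref{qeq}, whose right side is strictly increasing in $q$. So $q\to q_0$. It follows that $\mu\to\varphi''(q_0)/\varphi'(1)\in(0,1)$. By \eqref{rho} the excess is $\Theta(n)$, and so is the number of leaves. Apply Corollary \ref{cor2} and Lemma \ref{simple}.
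\end{proof}

\begin{proof}[Proof of Corollary \ref{cor4}]
The hypotheses imply that a positive proportion of the vertices have degree at least three. So $\nu_1=\Theta(n)$ and $X_*=X$, and \eqref{rho} forces $\rho\to0$.

For fixed $d_v$, both $\E(K_v-2)_+$ and $\Pr(K_v\ge3)$ equal $(1+o(1))\rho^2(d_v-1)(d_v-2)/6$. Both are always $O(\rho^2d_v^2)$. By uniform integrability, $2X\sim\rho^2\sigma^2n/6$ and $\bar M\sim3X$. Hence
\[\k\sim\bar M/\bar m_c\sim6X/(\rho n)\sim\sigma\sqrt{3X/n}.\]
Apply Corollary \ref{cor2} and Lemma \ref{simple}.
\end{proof}

\end{document}
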